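\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
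\newcommand{\sn}[1]{\llbracket #1\rrbracket}

\title[An elementary proof for DDSDEs with fractional noise]{An elementary proof of well-posedness for distribution dependent SDEs with additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Galeati, Harang and Mayorcas on the strong well-posedness of distribution dependent SDEs with irregular drift and additive fractional noise, together with their stability estimate. One argument covers all $H\in(0,1)$, and uniqueness is obtained among all solutions, adapted or not. The main step is an energy estimate for linear ODEs with random coefficients, which reduces the problem to bounding a conditional expectation at a single time. It replaces the Girsanov transform, stochastic sewing, martingale inequalities and exponential moments.
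\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This paper concerns the distribution dependent SDE (DDSDE for short)
\begin{equation}\label{eq:DDSDE}
X_t=\xi+\int_0^t B_s(X_s,\cL(X_s))\dd s+W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional fractional Brownian motion (fBm) of Hurst parameter $H\in(0,1)$, the initial datum $\xi$ is independent of $W$, and $\cL(X_s)$ is the law of $X_s$. Such equations describe a typical particle in a large system with mean field interaction \cite{Sznitman}. The interactions of interest are often singular, and one relies on the noise to restore well-posedness.

When the drift does not depend on the law, Catellier and Gubinelli \cite{CG} showed that spatial regularity $B^\alpha_{\infty,\infty}$ with $\alpha>1-1/(2H)$ is enough. Galeati, Harang and Mayorcas \cite{GHM} extended this to \eqref{eq:DDSDE}. They discovered that the solution to
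\begin{equation}\label{eq:SDE}
X_t=\xi+\int_0^t b_s(X_s)\dd s+W_t
\end{equation}
is a Lipschitz function of $b$ in the weaker norm of $B^{\alpha-1}_{\infty,\infty}$, after which \eqref{eq:DDSDE} can be solved by a contraction in Wasserstein distance. The difficulty lies in this Lipschitz estimate. For smooth drifts $b^1,b^2$, the difference $Z=X^1-X^2$ of the solutions satisfies
\begin{equation}\label{eq:linearised}
\begin{gathered}
\dot Z_r=A_rZ_r+F_r,\\
A_r=\int_0^1 Db^1_r\big(\zeta X^1_r+(1-\zeta)X^2_r\big)\dd\zeta,\qquad F_r=(b^1_r-b^2_r)(X^2_r),
\end{gathered}
\end{equation}
and $Z$ has to be bounded using only norms of negative order of $Db^1$ and $b^1-b^2$.

In \cite{GHM}, equation \eqref{eq:linearised} is treated pathwise as a Young equation. The resulting bound is exponential in a H\"older norm of $\int_0^\cdot A_r\dd r$, so exponential moments of this norm are needed. They come from an It\^o--Tanaka formula for fBm, the Burkholder--Davis--Gundy inequality with sharp constants, an interpolation argument and a family of Girsanov transforms. Han \cite{Han} later reproved a distributional case by relative entropy, which again goes through Girsanov's theorem. Galeati and Gerencs\'er \cite{GG} removed the change of measure and reached a larger range of parameters. They keep the Young bound and the exponential moments, which they obtain from two new versions of L\^e's stochastic sewing lemma \cite{Le}. Another route for \eqref{eq:SDE}, explained in \cite[Section 3.1]{BDG}, uses stochastic sewing to close an estimate in a H\"older space of $L^m(\Omega)$-valued paths. Stochastic sewing has since become the standard tool in the subject, see \cite{Butkovsky,BLM}.

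Our aim is to show that the chain rule can do this work. The proof has two ingredients.
\begin{enumerate}[label=\arabic*.]
\item \emph{An energy estimate} (Proposition \ref{prop:energy}). All moments of the solution to a linear equation like \eqref{eq:linearised} are controlled once $\EE[A_r|\cF_u]$ and $\EE[F_r|\cF_u]$ are of order $(r-u)^{-\kappa}$ with $\kappa<1/2$.
\item \emph{A smoothing estimate} (Lemma \ref{lem:smoothing}). These conditional bounds hold with $\kappa=(1-\alpha)H$, by the local nondeterminism of $W$.
\end{enumerate}
For second moments, the first point starts from the identity
\[
\EE|Z_t-Z_s|^2=2\int_s^t\EE\big[(Z_r-Z_s)\cdot(A_rZ_r+F_r)\big]\dd r .
\]
The factors multiplying $A_r$ and $F_r$ are nearly known shortly before time $r$, with an error governed by the very norm we are estimating. A geometric series therefore lets us replace $A_r$ and $F_r$ by their conditional expectations, and the estimate closes. The same proposition, with $A=0$, gives the a priori bound for distributional drifts and the regularity of averaged fields. Besides standard facts on Besov and Wasserstein spaces, we import only the local nondeterminism of fBm and Kolmogorov's continuity criterion. Young integrals are needed solely because solutions are defined in terms of them.

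The theorems proved here are not new. What we believe to be new is Proposition \ref{prop:energy} and its use as the only source of moment bounds. The other ideas have the following origins. Moment bounds for sums of dependent variables in terms of conditional expectations, by expansion of $|x|^m$ or by dyadic decomposition, are classical \cite{DD,PUW,Rio}, and our absorption step is the one in \cite{BDG}. Lemma \ref{lem:smoothing} is a dual form of the conditional density estimate of Anzeletti, Galeati, Richard and Tanr\'e \cite[Theorem 1.2(a)]{AGRT}, and rests on the freezing device of \cite{FP,Romito}. Measuring the drift part of a solution by its distance from its conditional mean is due to Gerencs\'er \cite{Gerencser}. Bounds like Lemma \ref{lem:apriori} appear in \cite[Section 2]{GG}; for $\alpha>0$ we follow the idea of \cite{Gerencser,GG}, while for $\alpha<0$ the energy estimate takes the place of stochastic sewing. Non-adapted solutions, first treated by Davie \cite{Davie}, are handled by the comparison argument of \cite{CG}. The fixed point scheme is that of \cite{GHM}.

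The paper is organised as follows. Section \ref{sec:main} states the results. Section \ref{sec:SDE} proves the two estimates above and solves \eqref{eq:SDE}. Section \ref{sec:proofs} deduces the results for \eqref{eq:DDSDE}, and Appendix \ref{app:young} contains the one fact on Young integrals that we use.

\subsection{Notation and standard facts}\label{sec:notation}

We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $T$, on the dimensions and on the exponents involved; further dependence is shown by a subscript. Increments are denoted by $z_{s,t}=z_t-z_s$. The $\eta$-H\"older seminorm of a path on an interval $I$ is $\sn{z}_{\eta;I}$, and $\|z\|_{\eta;I}=\sup_I|z|+\sn{z}_{\eta;I}$. We omit $I$ from the seminorm when $I=[0,T]$, and call the corresponding space $C^\eta_T$. The norm of $L^m(\Omega)$ is $\|\cdot\|_m$. Vectors and matrices carry the Euclidean scalar product.

\subsubsection{Besov spaces}
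Set $\cC^\beta=B^\beta_{\infty,\infty}(\RR^d)$, and let $P_t$ be convolution with the Gaussian law $N(0,tI_d)$. The spaces $\cC^\beta$ decrease in $\beta$, and for $\beta\in(0,1)$ they consist of the bounded $\beta$-H\"older functions. For $\beta\in\RR$, $\delta\in[0,1]$ and $t>0$ in a bounded range, we have
\begin{gather}
\|Df\|_{\cC^{\beta-1}}\lesssim\|f\|_{\cC^\beta},\qquad
\|f(\cdot+x)-f(\cdot+y)\|_{\cC^{\beta-\delta}}\lesssim|x-y|^\delta\|f\|_{\cC^\beta},\label{eq:besov}\\
\|P_tf\|_{\cC^\beta}\le\|f\|_{\cC^\beta},\qquad
\|P_tf-f\|_{\cC^{\beta-\delta}}\lesssim t^{\delta/2}\|f\|_{\cC^\beta},\label{eq:mollify}\\
\|P_tf\|_{L^\infty}+t^{1/2}\|DP_tf\|_{L^\infty}\lesssim t^{\beta/2}\|f\|_{\cC^\beta}\qquad\text{if }\beta<0.\label{eq:heat}
\end{gather}
These follow by applying \cite[Lemmas 2.1 and 2.4]{BCD} to each Littlewood--Paley block.

A distribution-valued map is called measurable if its pairing with every Schwartz function is. We write $b\in L^q_T\cC^\beta$ if $t\mapsto b_t$ is measurable and $t\mapsto\|b_t\|_{\cC^\beta}$ lies in $L^q_T=L^q(0,T)$. We call $b$ \emph{smooth} if $t\mapsto\|D^kb_t\|_{L^\infty}$ lies in $L^q_T$ for every $k\ge0$.

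\subsubsection{Wasserstein spaces}
For $p\in[1,\infty)$, $\cP_p$ is the set of probability measures on $\RR^d$ with finite $p$-th moment, and $d_p(\mu,\nu)$ is the minimum of $\|U-U'\|_p$ over all couplings $(U,U')$ of $\mu$ and $\nu$. The space $(\cP_p,d_p)$ is complete and separable, and $d_p$ is lower semicontinuous under weak convergence \cite[Chapter 6]{Villani}.

\subsubsection{Kolmogorov's criterion}
Let $U$ be a continuous random field on a cube $Q\subset\RR^k$, with values in a separable normed space, such that $\|U(x)-U(y)\|_m\le\Gamma|x-y|^\beta$. If $0<\beta'<\beta-k/m$, then the $\beta'$-H\"older seminorm of $U$ has $L^m(\Omega)$ norm at most $C\Gamma$. The constant depends only on $k,m,\beta,\beta'$ and an upper bound for the diameter of $Q$.

\subsubsection{Fractional Brownian motion}
Let $\cF_t$ be the completed $\sigma$-algebra generated by $(W_s)_{s\le t}$ and by the initial data under consideration, which are always jointly independent of $W$. Put $\EE_t=\EE[\,\cdot\,|\cF_t]$. For $u<r$, the variable $W_r-\EE_uW_r$ is independent of $\cF_u$ and has law $N(0,\sigma_{u,r}^2I_d)$, where
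\begin{equation}\label{eq:LND}
c_H(r-u)^{2H}\le\sigma^2_{u,r}\le(r-u)^{2H}
\end{equation}
with $c_H>0$. The lower bound is local nondeterminism \cite[Lemma 7.1]{Pitt}. In particular, for bounded measurable $f$ and $\cF_u$-measurable $y$,
\begin{equation}\label{eq:gauss}
\EE_uf(W_r+y)=P_{\sigma^2_{u,r}}f(\EE_uW_r+y).
\end{equation}

\section{Main results}\label{sec:main}

We first recall the two classes of drifts from \cite{GHM}, where they are used for $H\le1/2$ and for $H>1/2$ respectively.

\begin{defn}\label{def:G}
A measurable map $B:[0,T]\times\cP_p\to\cC^\alpha$ belongs to $\cG^{q,\alpha}_p$ if there is $h\in L^q_T$ such that, for all $t,\mu,\nu$,
\[
\|B_t(\mu)\|_{\cC^\alpha}\le h_t,\qquad \|B_t(\mu)-B_t(\nu)\|_{\cC^{\alpha-1}}\le h_t\,d_p(\mu,\nu).
\]
We write $\|B\|\le M$ if one can take $\|h\|_{L^q_T}\le M$.
\end{defn}

\begin{defn}\label{def:H}
Let $\alpha\in(0,1)$. A bounded function $B:[0,T]\times\RR^d\times\cP_p\to\RR^d$ belongs to $\cH^{H,\alpha}_p$ if, for some constant $C$,
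\begin{gather*}
|B_t(x,\mu)-B_s(y,\nu)|\le C\big(|t-s|^{\alpha H}+|x-y|^\alpha+d_p(\mu,\nu)^\alpha\big),\\
\|B_t(\cdot,\mu)-B_t(\cdot,\nu)\|_{\cC^{\alpha-1}}\le C\,d_p(\mu,\nu).
\end{gather*}
\end{defn}

Taking $s=t$ and $\mu=\nu$ in the first line shows that $\cH^{H,\alpha}_p\subset\cG^{\infty,\alpha}_p$. It is therefore enough to treat the first class, provided we do so for all $H$.

Next we recall the meaning of the equation. For a continuous path $w$ and $b\in L^1_T\cC^\alpha$, the \emph{averaged field} is the distribution
\[
T^w_tb=\int_0^tb_r(\cdot+w_r)\dd r .
\]
For a field $V$ with $V_0=0$, we write $V\in C^\eta_TC^1_{loc}$ if every $V_t$ is a $C^1$ function and all the seminorms
\[
[V]_{\eta,R}=\sup_{|x|\le R}\big(\sn{V_\cdot(x)}_\eta+\sn{DV_\cdot(x)}_\eta\big),\qquad R>0,
\]
are finite. If moreover $\eta>1/2$ and $z\in C^\eta_T$, the \emph{nonlinear Young integral} $\int_s^tV(\dd r,z_r)$ is the limit of the sums $\sum_{[u,v]}V_{u,v}(z_u)$ over partitions of $[s,t]$ with vanishing mesh; see Lemma \ref{lem:young}. When $b\in L^1_T\cC^\beta$ for some $\beta>0$, dominated convergence in these sums gives
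\begin{equation}\label{eq:consistency}
\int_s^tT^wb(\dd r,z_r)=\int_s^tb_r(w_r+z_r)\dd r .
\end{equation}

\begin{defn}\label{def:sol}
A continuous process $X$, defined on the same probability space as $(\xi,W)$, \emph{solves} \eqref{eq:SDE} if there is $\eta>1/2$ such that, almost surely, $T^Wb\in C^\eta_TC^1_{loc}$, $\theta:=X-W\in C^\eta_T$ and
\begin{equation}\label{eq:YDE}
\theta_t=\xi+\int_0^tT^Wb(\dd r,\theta_r)\qquad\text{for all }t\in[0,T].
\end{equation}
It solves \eqref{eq:DDSDE} if $\cL(X_t)\in\cP_p$ for all $t$ and it solves \eqref{eq:SDE} with $b_t=B_t(\cL(X_t))$. A solution is \emph{strong} if it is adapted to the completed filtration of $(\xi,W)$. \emph{Pathwise uniqueness} means that any two solutions with the same $(\xi,W)$ agree almost surely. \emph{Uniqueness in law} means that any two solutions with the same $\cL(\xi)$ have the same law.
\end{defn}

As in \cite{GHM}, the uniqueness statements do not assume that the solutions are adapted. The first theorem contains \cite[Theorem 2.4]{GHM}, the main result of that paper.

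\begin{thm}\label{thm:main}
Let $H\in(0,1)$ and $B\in\cG^{q,\alpha}_p$, where
\begin{equation}\label{eq:parameters}
\alpha>1-\frac1{2H}+\frac1{Hq},\qquad q\in(2,\infty],\qquad p\in[1,\infty).
\end{equation}
For every initial law $\cL(\xi)\in\cP_p$, equation \eqref{eq:DDSDE} has a strong solution, which is unique both pathwise and in law. If $\alpha>0$, the same is true when the integral in \eqref{eq:DDSDE} is read as a Lebesgue integral. In particular, these conclusions hold for $H>1/2$ and $B\in\cH^{H,\alpha}_p$ with $\alpha>1-1/(2H)$.
\end{thm}

The second theorem is the stability estimate \cite[Theorem 2.5]{GHM}.

\begin{thm}\label{thm:stability}
Assume \eqref{eq:parameters}. Let $B^1,B^2\in\cG^{q,\alpha}_p$ with $\|B^i\|\le M$, and let $e\in L^q_T$ satisfy $\|B^1_t(\nu)-B^2_t(\nu)\|_{\cC^{\alpha-1}}\le e_t$ for all $t,\nu$. Let $(\xi^1,\xi^2)\in L^p(\Omega)$ be independent of $W$, and let $X^i$ solve \eqref{eq:DDSDE} with data $(\xi^i,B^i)$. There are $\eta>1/2$ and $C$, depending only on $d,H,T,\alpha,q,p,M$, such that
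\begin{align}
\big\|\,\|X^1-X^2\|_{\eta;[0,T]}\big\|_p&\le C\big(\|\xi^1-\xi^2\|_p+\|e\|_{L^q_T}\big),\label{eq:stab1}\\
\sup_{t\le T}d_p\big(\cL(X^1_t),\cL(X^2_t)\big)&\le C\big(d_p(\cL(\xi^1),\cL(\xi^2))+\|e\|_{L^q_T}\big).\label{eq:stab2}
\end{align}
\end{thm}

\begin{rem}
The H\"older continuity in time in Definition \ref{def:H} is never used; that it can be dropped is known from \cite{GG}. We do not revisit the separate refinements for convolutional drifts in \cite[Theorems 2.6 and 2.7]{GHM}.
\end{rem}

\begin{ex}
Let $B_t(\mu)=f_t*\mu+g_t$ with $f,g\in L^q_T\cC^\alpha$. For any coupling $(U,U')$ of $\mu$ and $\nu$ we have $B_t(\mu)-B_t(\nu)=\EE[f_t(\cdot-U)-f_t(\cdot-U')]$. Hence \eqref{eq:besov} with $\delta=1$ shows that $B\in\cG^{q,\alpha}_p$ for every $p\ge1$.
\end{ex}

\section{SDEs driven by fBm}\label{sec:SDE}

Lowering $\alpha$ and $q$ enlarges $\cG^{q,\alpha}_p$, weakens the norms in Theorem \ref{thm:stability}, and does not affect Definition \ref{def:sol}. The inequality for $\alpha$ in \eqref{eq:parameters} is strict and its right-hand side is less than $1$. We may therefore assume from now on that $\alpha<1$, $\alpha\neq0$ and $q<\infty$. Condition \eqref{eq:parameters} then reads
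\begin{equation}\label{eq:exponents}
\kappa:=(1-\alpha)H>0,\qquad \gamma:=1-\frac1q-\kappa>\frac12 .
\end{equation}
Note that $\kappa<1/2<\gamma$.

\subsection{An energy estimate for linear equations}

In this subsection the filtered probability space is arbitrary, and $\kappa>0$ and $q\in(2,\infty)$ are any numbers such that $\gamma=1-1/q-\kappa>1/2$.

\begin{lem}\label{lem:weight}
Let $s<r$. Let $F$ be a bounded random vector with $|\EE_uF|\le g\,(r-u)^{-\kappa}$ for all $u\in[s,r)$, where $g$ is a constant. Let $(G_u)_{u\in[s,r]}$ be adapted, with $G_s=0$ and $\|G_{u,v}\|_1\le\Gamma|v-u|^\gamma$. Then
\[
|\EE[F\cdot G_r]|\lesssim g\,\Gamma\,(r-s)^{\gamma-\kappa}.
\]
\end{lem}

\begin{proof}
Put $r_n=r-2^{-n}(r-s)$, so that $G_r=\sum_{n\ge0}G_{r_n,r_{n+1}}$ in $L^1(\Omega)$. Conditioning the $n$-th term on $\cF_{r_{n+1}}$ gives
\[
|\EE[F\cdot G_r]|\le\sum_{n\ge0}\|\EE_{r_{n+1}}F\|_\infty\|G_{r_n,r_{n+1}}\|_1
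\le g\,\Gamma\sum_{n\ge0}\big(2^{-n-1}(r-s)\big)^{\gamma-\kappa}.
\]
The series converges because $\gamma>\kappa$.
\end{proof}

\begin{prop}\label{prop:energy}
Let $J=[a,c]\subset[0,T]$. Let $A$ and $F$ be progressively measurable processes on $J$ with values in $\RR^{k\times k}$ and $\RR^k$, such that $|A_r|+|F_r|\le\ell_r$ for some deterministic $\ell\in L^q(J)$. Suppose that, for deterministic $g,h\in L^q(J)$ with $\|h\|_{L^q(J)}\le M$,
\begin{equation}\label{eq:conditional}
|\EE_uA_r|\le h_r\,(r-u)^{-\kappa},\qquad|\EE_uF_r|\le g_r\,(r-u)^{-\kappa}\qquad\text{for }a\le u<r\le c.
\end{equation}
Let $Z_a$ be $\cF_a$-measurable and $Z_t=Z_a+\int_a^t(A_rZ_r+F_r)\dd r$. Then, for all $\eta\in(0,\gamma)$ and $m\in[1,\infty)$,
\begin{equation}\label{eq:energy}
\big(\EE_a\sn{Z}_{\eta;J}^m\big)^{1/m}\lesssim_M|Z_a|+\|g\|_{L^q(J)}.
\end{equation}
The constant does not depend on $\ell$ or $J$.
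\end{prop}

\begin{proof}
By Jensen's inequality we may take $m>2$ so large that $\eta<\gamma-1/m$. Let $m'$ be the conjugate exponent and write $\|g\|=\|g\|_{L^q(J)}$. Assume first that $Z_a$ is bounded.

\emph{Step 1: short intervals.} Let $I\subset J$ be an interval of length at most $\tau$, with left endpoint $a'$. Set
\[
N=\sup_{s<t\text{ in }I}\frac{\|Z_{s,t}\|_m}{(t-s)^\gamma},\qquad S=\|Z_{a'}\|_m+N\tau^\gamma ,
\]
so that $\|Z_t\|_m\le S$ on $I$. By Gr\"onwall's lemma $Z$ is bounded, so it is $(1-1/q)$-H\"older with a deterministic constant. Hence $N<\infty$.

Fix $s<t$ in $I$ and put $\Psi_r=|Z_{s,r}|^{m-2}Z_{s,r}$. The chain rule gives
\begin{equation}\label{eq:chain}
\EE|Z_{s,t}|^m=m\int_s^t\EE\big[F_r\cdot\Psi_r+A_r\cdot(\Psi_r\otimes Z_r)\big]\dd r .
\end{equation}
Let $s\le u<v\le t$ and $\Gamma=N^{m-1}(t-s)^{(m-2)\gamma}$. Since $|\Psi_{u,v}|\lesssim(|Z_{s,u}|+|Z_{s,v}|)^{m-2}|Z_{u,v}|$, H\"older's inequality yields
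\[
\|\Psi_{u,v}\|_1\le\|\Psi_{u,v}\|_{m'}\lesssim\Gamma(v-u)^\gamma .
\]
As $\Psi_s=0$, we also have $\|\Psi_u\|_{m'}\lesssim\Gamma\tau^\gamma$, and therefore
\[
\|(\Psi\otimes Z)_{u,v}\|_1\le\|\Psi_{u,v}\|_{m'}\|Z_v\|_m+\|\Psi_u\|_{m'}\|Z_{u,v}\|_m\lesssim\Gamma S\,(v-u)^\gamma .
\]
Apply Lemma \ref{lem:weight} to the two terms in \eqref{eq:chain}, with $G=\Psi$ and $G=\Psi\otimes Z$. Using H\"older's inequality in time and $(\gamma-\kappa)+(1-1/q)=2\gamma$, we get
\[
\EE|Z_{s,t}|^m\lesssim\Gamma\,(t-s)^{\gamma-\kappa}\int_s^t(g_r+Sh_r)\dd r\le N^{m-1}\big(\|g\|+SM\big)(t-s)^{m\gamma}.
\]
Taking the supremum over $s<t$ gives $N^m\lesssim N^{m-1}(\|g\|+SM)$, that is,
\[
N\le C\big(\|g\|+M\|Z_{a'}\|_m+M\tau^\gamma N\big),
\]
where $C$ does not depend on $\tau$. Choose $\tau$ with $CM\tau^\gamma\le1/2$. Then $N\lesssim_M\|g\|+\|Z_{a'}\|_m$.

\emph{Step 2: the whole interval.} Applying Step 1 successively on at most $\lceil T/\tau\rceil$ intervals, we find $\|Z_{s,t}\|_m\lesssim_M(\|Z_a\|_m+\|g\|)(t-s)^\gamma$ for all $s<t$ in $J$. By Kolmogorov's criterion,
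\begin{equation}\label{eq:unconditional}
\EE\sn{Z}_{\eta;J}^m\lesssim_M\EE\big[|Z_a|^m+\|g\|^m\big].
\end{equation}
Now let $Z_a$ be arbitrary, and let $\Lambda\in\cF_a$ be an event of positive probability on which $Z_a$ is bounded. Passing to $\PP(\,\cdot\,|\Lambda)$ does not change $\EE_u$ on $\Lambda$ for $u\ge a$, so it preserves \eqref{eq:conditional}. Thus \eqref{eq:unconditional} holds with $\mathbf 1_\Lambda$ inside both expectations. Since $\Lambda$ is arbitrary, \eqref{eq:energy} follows.
\end{proof}

\subsection{Conditional smoothing and a priori estimates}

We return to fBm and describe the processes along which \eqref{eq:conditional} can be checked. For $K\ge0$, let $\cX_K$ be the set of continuous, adapted, integrable processes $X=W+\theta$ such that
\begin{equation}\label{eq:XK}
\EE_u|\theta_r-\EE_u\theta_r|\le K(r-u)^{H+1/2}\quad\text{a.s., for all }0\le u<r\le T.
\end{equation}
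This set is convex and contains $W$.

\begin{lem}\label{lem:smoothing}
Let $\lambda\in(0,1/2)$, $X\in\cX_K$, and let $f$ be bounded and Lipschitz. Then, for $0\le u<r\le T$,
\[
|\EE_uf(X_r)|\lesssim(1+K)^{2\lambda}\,\|f\|_{\cC^{-\lambda/H}}\,(r-u)^{-\lambda}.
\]
\end{lem}

\begin{proof}
Assume $\|f\|_{\cC^{-\lambda/H}}=1$. Put
\[
\delta=\min\{r-u,(1+K)^{-2}\},\qquad\delta_n=2^{-n}\delta,\qquad r_n=r-\delta_n,\qquad y_n=\EE_{r_n}\theta_r .
\]
By Jensen's inequality and \eqref{eq:XK},
\[
\EE_{r_n}|y_{n+1}-y_n|\le\EE_{r_n}|\theta_r-y_n|\le K\delta_n^{H+1/2}.
\]
In particular $f(W_r+y_n)\to f(X_r)$ in $L^1(\Omega)$. By \eqref{eq:gauss}, \eqref{eq:LND} and \eqref{eq:heat},
\[
|\EE_{r_0}f(W_r+y_0)|\lesssim\delta^{-\lambda},\qquad
\big|\EE_{r_{n+1}}[f(W_r+y_{n+1})-f(W_r+y_n)]\big|\lesssim\delta_n^{-\lambda-H}|y_{n+1}-y_n| .
\]
Since $u\le r_0$, we can apply $\EE_u$ and sum over $n$:
\[
|\EE_uf(X_r)|\lesssim\delta^{-\lambda}+K\sum_{n\ge0}\delta_n^{1/2-\lambda}\lesssim\delta^{-\lambda}(1+K\delta^{1/2})\le2\delta^{-\lambda}.
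\]
It remains to note that $\delta\ge(1+T)^{-1}(1+K)^{-2}(r-u)$.
\end{proof}

If $b$ is smooth, Picard iteration gives a unique classical solution to \eqref{eq:SDE}, which is a measurable, non-anticipating function of $(\xi,W)$. It lies in $\cX_K$ for a constant $K$ that does not depend on the smoothness of $b$.

\begin{lem}\label{lem:apriori}
For every $M$ there is $K$ with the following property. If $\xi$ is integrable and $b$ is smooth with $\|b\|_{L^q_T\cC^\alpha}\le M$, then the classical solution $X=W+\theta$ to \eqref{eq:SDE} belongs to $\cX_K$.
\end{lem}

\begin{proof}
We use three simple facts: the identity $1-1/q+\alpha H=H+\gamma$, the deterministic bound $|\theta_{s,t}|\lesssim_b(t-s)^{1-1/q}$, and the inequality
\begin{equation}\label{eq:best}
\EE_s|U-\EE_sU|\le2\,\EE_s|U-y|\qquad\text{for $\cF_s$-measurable }y.
\end{equation}

\emph{The case $\alpha<0$.} Here $1-1/q>H+1/2$, so the least constant $K$ in \eqref{eq:XK} is finite. Apply Lemma \ref{lem:smoothing} with $\lambda=-\alpha H=\kappa-H\in(0,1/2)$. For $s\le u<r\le t$ it gives
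\[
|\EE_ub_r(X_r)|\lesssim(1+K)^{2\lambda}\|b_r\|_{\cC^\alpha}(t-s)^H(r-u)^{-\kappa}.
\]
Proposition \ref{prop:energy} on $[s,t]$, with $Z=\theta-\theta_s$, $A=0$ and $\eta=1/2$, then shows that
\[
\EE_s|\theta_{s,t}|\lesssim M(1+K)^{2\lambda}(t-s)^{H+1/2}.
\]
By \eqref{eq:best}, $K\lesssim M(1+K)^{2\lambda}$. As $2\lambda<1$, we conclude that $K\lesssim_M1$.

\emph{The case $\alpha\in(0,1)$.} Fix $s<t$, put $\delta=t-s$, and consider the finite quantity
\[
Q=\delta^{-H}\sup_{r\in[s,t]}\big\|\EE_s|\theta_r-\EE_s\theta_r|\big\|_\infty .
\]
For $v\in[s,t]$, \eqref{eq:LND} gives $\EE_s|X_v-\EE_sX_v|\lesssim(1+Q)\delta^H$. By \eqref{eq:best} with $y=b_v(\EE_sX_v)$ and Jensen's inequality,
\[
\EE_s|b_v(X_v)-\EE_sb_v(X_v)|\lesssim\|b_v\|_{\cC^\alpha}(1+Q)^\alpha\delta^{\alpha H}.
\]
Integrating in $v$, we obtain $Q\lesssim M\delta^\gamma(1+Q)^\alpha$. Since $\alpha<1$ and $\delta\le T$, this implies first that $Q\lesssim_M1$, and then that $Q\lesssim_M\delta^\gamma\lesssim\delta^{1/2}$. This proves \eqref{eq:XK}.
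\end{proof}

\subsection{Regularity of averaged fields}

For the rest of the paper, fix $\eps\in(0,1)$ and $\eta$ such that
\[
\tfrac12<\eta<\gamma-2\eps H .
\]
Given $b\in L^q_T\cC^\alpha$, we use the smooth approximations $b^{(n)}_t=P_{4^{-n}}b_t$.

\begin{lem}\label{lem:averaged}
Let $X\in\cX_K$ and $b\in L^q_T\cC^\alpha$. Almost surely, $T^Xb\in C^\eta_TC^1_{loc}$ and $[T^Xb^{(n)}-T^Xb]_{\eta,R}\to0$ for every $R$.
\end{lem}

\begin{proof}
Fix $m>d/\eps$ and let $f$ be smooth. Use Lemma \ref{lem:smoothing} with $\lambda=\kappa+2\eps H<1/2$, and then Proposition \ref{prop:energy} with $A=0$ and with $\lambda$ in place of $\kappa$. This gives
\[
\big\|\sn{T^X_\cdot f(0)}_\eta\big\|_m\lesssim_K\|f\|_{L^q_T\cC^{\alpha-1-2\eps}}.
\]
For $j=0,1$, apply this bound to $D^jf$ and to $D^jf(\cdot+x)-D^jf(\cdot+y)$. By \eqref{eq:besov}, the path-valued field $U(x)=D^jT^X_\cdot f(x)$ satisfies
\[
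\big\|\sn{U(0)}_\eta\big\|_m\lesssim_K\|f\|_{L^q_T\cC^{\alpha-\eps}},\qquad
\big\|\sn{U(x)-U(y)}_\eta\big\|_m\lesssim_K|x-y|^\eps\|f\|_{L^q_T\cC^{\alpha-\eps}}.
\]
This field is continuous with values in $C^{1-1/q}_T$, which is a separable subspace of $C^\eta_T$. Kolmogorov's criterion in the variable $x$ therefore yields
\[
\big\|[T^Xf]_{\eta,R}\big\|_m\lesssim_{K,R}\|f\|_{L^q_T\cC^{\alpha-\eps}}.
\]
For $f=b^{(n+1)}-b^{(n)}$ the right-hand side is $O(2^{-n\eps})$ by \eqref{eq:mollify}, hence summable. So $T^Xb^{(n)}$ converges almost surely in all the seminorms $[\,\cdot\,]_{\eta,R}$. The limit is $T^Xb$, because $\|T^X_tb^{(n)}-T^X_tb\|_{\cC^{\alpha-1}}\le\|b^{(n)}-b\|_{L^1_T\cC^{\alpha-1}}\to0$ for every path.
\end{proof}

\subsection{Well-posedness and stability for SDEs}

\begin{thm}\label{thm:SDE}
Let $p\in[1,\infty)$, $\xi\in L^p(\Omega)$ and $b\in L^q_T\cC^\alpha$. Equation \eqref{eq:SDE} has a strong solution $X(\xi,b)$, whose law depends only on $\cL(\xi)$ and $b$. Every solution with the same data agrees with it almost surely. Moreover, if $\|b^i\|_{L^q_T\cC^\alpha}\le M$ and $X^i=X(\xi^i,b^i)$ for $i=1,2$, then for all $t\le T$
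\begin{equation}\label{eq:SDEstab}
\big\|\,\|X^1-X^2\|_{\eta;[0,t]}\big\|_p\lesssim_M\|\xi^1-\xi^2\|_p+\Big(\int_0^t\|b^1_r-b^2_r\|^q_{\cC^{\alpha-1}}\dd r\Big)^{1/q}.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: stability for smooth drifts.} Let $b^1,b^2$ be smooth and let $X^1,X^2$ be the classical solutions. Their difference solves \eqref{eq:linearised}. By Lemma \ref{lem:apriori}, all convex combinations of $X^1$ and $X^2$ belong to $\cX_K$ with $K=K(M)$. Since $-\kappa/H=\alpha-1$, Lemma \ref{lem:smoothing} with $\lambda=\kappa$ and \eqref{eq:besov} give
\[
|\EE_uA_r|\lesssim_M\|b^1_r\|_{\cC^\alpha}(r-u)^{-\kappa},\qquad
|\EE_uF_r|\lesssim_M\|b^1_r-b^2_r\|_{\cC^{\alpha-1}}(r-u)^{-\kappa}.
\]
Apply Proposition \ref{prop:energy} on $[0,t]$ with $m=p$, and take $L^p(\Omega)$ norms. This proves \eqref{eq:SDEstab} in the smooth case.

\emph{Step 2: existence.} Let $X^{(n)}=W+\theta^{(n)}$ be the classical solution with data $(\xi,b^{(n)})$. By Step 1 and \eqref{eq:mollify},
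\[
\big\|\,\|\theta^{(n+1)}-\theta^{(n)}\|_{\eta;[0,T]}\big\|_p\lesssim_b2^{-n}.
\]
So $\theta^{(n)}$ converges in $C^\eta_T$ to some $\theta$, almost surely and in $L^p(\Omega)$. Define $X=X(\xi,b)=W+\theta$. Like each $X^{(n)}$, this process is adapted to the completed filtration of $(\xi,W)$, and its law depends only on $\cL(\xi)$ and $b$. Inequalities \eqref{eq:XK} and \eqref{eq:SDEstab} pass to the limit, the latter because mollification does not increase Besov norms. In particular, Lemma \ref{lem:averaged} applies to both $W$ and $X$.

The rest of the proof is pathwise. Fix an outcome for which $\theta^{(n)}\to\theta$ in $C^\eta_T$ and the conclusion of Lemma \ref{lem:averaged} holds for $W$ and for $X$. By \eqref{eq:consistency} and Lemma \ref{lem:young},
\[
\big|\theta^{(n)}_{s,t}-T^W_{s,t}b^{(n)}(\theta^{(n)}_s)\big|\le C(t-s)^{2\eta}
\]
with $C$ independent of $n,s,t$. Let $n\to\infty$, and then sum over a partition with vanishing mesh. Since $2\eta>1$, we obtain \eqref{eq:YDE}.

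\emph{Step 3: uniqueness.} For the same outcome, let $\theta+Z$ be another solution to \eqref{eq:YDE}. After decreasing $\eta>1/2$ in this step if necessary, we have $Z\in C^\eta_T$. The Young integral is continuous in the field, so \eqref{eq:consistency} gives, for every $z\in C^\eta_T$,
\[
\int_s^tT^Wb(\dd r,\theta_r+z_r)=\lim_{n\to\infty}\int_s^tb^{(n)}_r(X_r+z_r)\dd r=\int_s^tT^Xb(\dd r,z_r).
\]
Taking $z=Z$ and $z=0$ and subtracting, we find
\[
Z_{s,t}=\int_s^tT^Xb(\dd r,Z_r)-T^X_{s,t}b(0).
\]
Let $R>\sup|Z|$ and $L=[T^Xb]_{\eta,R}$. By Lemma \ref{lem:young},
\[
|Z_{s,t}|\le L|Z_s|(t-s)^\eta+C_\eta L\sn{Z}_{\eta;[s,t]}(t-s)^{2\eta}.
\]
If $Z$ vanishes at the left endpoint of an interval $I$ of length at most $\tau$, it follows that $\sn{Z}_{\eta;I}\le(1+C_\eta)L\tau^\eta\sn{Z}_{\eta;I}$. Thus $Z=0$ on $I$ as soon as $(1+C_\eta)L\tau^\eta<1$. Since $Z_0=0$, finitely many such steps show that $Z=0$ on $[0,T]$.
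\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h$ be as in Definition \ref{def:G}. For a Borel map $\mu:[0,T]\to\cP_p$, set
\[
b^\mu_t=B_t(\mu_t),\qquad\cI(\mu)_t=\cL\big(X_t(\xi,b^\mu)\big).
\]
We have $\|b^\mu\|_{L^q_T\cC^\alpha}\le\|h\|_{L^q_T}$, so $\cI$ is well defined by Theorem \ref{thm:SDE}, and it depends only on $\cL(\xi)$ and $B$. Comparing with $X(\xi,0)=\xi+W$ in \eqref{eq:SDEstab} shows that $t\mapsto X_t(\xi,b^\mu)$ is continuous in $L^p(\Omega)$. Hence $\cI(\mu)$ belongs to the complete space $C([0,T];\cP_p)$.

\emph{Step 1: existence.} For $\mu,\nu\in C([0,T];\cP_p)$, estimate \eqref{eq:SDEstab} gives
\[
d_p\big(\cI(\mu)_t,\cI(\nu)_t\big)^q\le C\int_0^th_r^q\,d_p(\mu_r,\nu_r)^q\dd r .
\]
Iterating, we obtain
\[
\sup_{t\le T}d_p\big(\cI^n(\mu)_t,\cI^n(\nu)_t\big)^q\le\frac{\big(C\|h\|_{L^q_T}^q\big)^n}{n!}\,\sup_{t\le T}d_p(\mu_t,\nu_t)^q .
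\]
So some power of $\cI$ is a contraction, and $\cI$ has exactly one fixed point $\bar\mu$. The process $X(\xi,b^{\bar\mu})$ is a strong solution to \eqref{eq:DDSDE}.

\emph{Step 2: uniqueness.} Let $Y$ be any solution with the given initial law, on any probability space, and put $\nu_t=\cL(Y_t)\in\cP_p$. The map $\nu$ is weakly continuous, so $t\mapsto d_p(\nu_t,\pi)$ is lower semicontinuous for every $\pi\in\cP_p$. Since $\cP_p$ is separable, $\nu$ is Borel. Theorem \ref{thm:SDE} now gives $Y=X(\xi,b^\nu)$ almost surely. Hence $\nu=\cI(\nu)$, so $\nu$ is continuous and equals $\bar\mu$. Thus $Y=X(\xi,b^{\bar\mu})$, which proves uniqueness both pathwise and in law.

\emph{Step 3: the Lebesgue formulation.} Suppose that the exponent $\alpha$ in the statement is positive. Let $Y$ be a continuous process with marginals $\nu_t\in\cP_p$. As in Step 2, $\nu$ is Borel, and Lemma \ref{lem:averaged} gives $T^Wb^\nu\in C^\eta_TC^1_{loc}$ almost surely. If $Y$ satisfies \eqref{eq:DDSDE} with a Lebesgue integral, then $Y-W\in C^{1-1/q}_T\subset C^\eta_T$, and by \eqref{eq:consistency} it is a solution in the sense of Definition \ref{def:sol}. The converse also follows from \eqref{eq:consistency}, so the two notions coincide. The last assertion of the theorem follows from $\cH^{H,\alpha}_p\subset\cG^{\infty,\alpha}_p$.
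\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $b^i_t=B^i_t(\cL(X^i_t))$, so that $X^i=X(\xi^i,b^i)$, and let $h$ be associated with $B^1$. The function $\rho_t=\big\|\,\|X^1-X^2\|_{\eta;[0,t]}\big\|_p$ is nondecreasing, and it is finite by \eqref{eq:SDEstab}. It dominates $d_p(\cL(X^1_t),\cL(X^2_t))$, whence $\|b^1_t-b^2_t\|_{\cC^{\alpha-1}}\le h_t\rho_t+e_t$. Inserting this in \eqref{eq:SDEstab} gives
\[
\rho_t^q\lesssim_M\|\xi^1-\xi^2\|_p^q+\|e\|_{L^q_T}^q+\int_0^th_r^q\rho_r^q\dd r ,
\]
and Gr\"onwall's lemma yields \eqref{eq:stab1}. By uniqueness in law, the left-hand side of \eqref{eq:stab2} does not depend on how $\xi^1$ and $\xi^2$ are coupled. Choosing an optimal coupling in \eqref{eq:stab1} proves \eqref{eq:stab2}.
\end{proof}

\appendix
\section{A lemma on Young integrals}\label{app:young}

The following estimate is standard, see \cite{CG}. For completeness we include its proof, which is Young's argument \cite{Young}.

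\begin{lem}\label{lem:young}
Let $\eta>1/2$, $V\in C^\eta_TC^1_{loc}$ and $z\in C^\eta_T$ with $\sup|z|\le R$. Then $\int_s^tV(\dd r,z_r)$ exists, is additive over adjacent intervals, and satisfies
\[
\Big|\int_s^tV(\dd r,z_r)-V_{s,t}(z_s)\Big|\le C_\eta[V]_{\eta,R}\,\sn{z}_{\eta;[s,t]}\,(t-s)^{2\eta}.
\]
In particular, the integral is a linear function of $V$ which is continuous for $[\,\cdot\,]_{\eta,R}$.
\end{lem}

\begin{proof}
A partition of $[s,t]$ with $k\ge1$ interior points has three consecutive points $u<v<w$ with $w-u\le2(t-s)/k$. Deleting $v$ changes the Riemann sum by
\[
|V_{v,w}(z_v)-V_{v,w}(z_u)|\le[V]_{\eta,R}\,\sn{z}_{\eta;[s,t]}\big(2(t-s)/k\big)^{2\eta}.
\]
Deleting all interior points one after another proves the stated bound for every Riemann sum, with $C_\eta=\sum_{k\ge1}(2/k)^{2\eta}$. Applied on each cell, this bound shows that refining a partition of mesh $\delta$ changes the sum by $O(\delta^{2\eta-1})$. Hence the sums converge as the mesh vanishes, and the limit has the stated properties.
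\end{proof}

\end{document}
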